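\documentclass[12pt]{article}
\usepackage{latexsym,amsthm,amssymb,amsfonts,amsmath}

\makeatletter \@addtoreset{equation}{section} \makeatother
\renewcommand{\theequation}{\thesection.\arabic{equation}}

\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\E}{\mathbf{E}}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^{d-1}}

\begin{document}
\title{On the Measure Left Uncovered by Spherical Zones\\
and the Minimum of Correlated Gaussian Variables}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\centerline{{\it 2020 Mathematics Subject Classification.} Primary 52C17; Secondary 60E15, 60G15}

\begin{abstract}
We consider $n$ zones of equal width on the sphere $\Sp$. Kunisky conjectured that the uncovered
set has the least measure when the zones are equally spaced around a common axis. We prove this
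up to a factor $1+\delta$ in the width and a factor depending only on $\delta$ in the measure,
for every $\delta>0$ and uniformly in $n$ and $d$. As a consequence we find the sharp
exponential order of the least possible upper tail of $\min_i|g_i|$ for $n$ arbitrarily correlated
standard Gaussian variables. We also show that the conjectured minimum of the $L^p$ norm of
$\min_i|g_i|$ is correct up to a factor $1-O(p^{-1/3})$ for all $n$, and up to a factor $0.9$
for every fixed $p$ and large $n$. The exact conjecture is not proved.
\end{abstract}

\section{Introduction.}
Covering the sphere by zones is a classical subject of discrete geometry. In 1973 Fejes T\'oth
\cite{FT:73} asked how wide $n$ equal zones have to be in order to cover the sphere. The
quantitative form of this question asks how large a set is left over when the zones are
too narrow. It is closely tied to the smallest coordinate of a Gaussian vector.
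We first fix the notation.

Let $n,d\ge2$ and let $u_1,\ldots,u_n$ be unit vectors in $\R^d$. For $x\in\R^d$ put
\begin{equation}\label{m}
x_i=\langle x,u_i\rangle,\qquad m(x)=\min_{1\le i\le n}|x_i|.
\end{equation}
The zone of width $2\arcsin t$ with the normal $u_i$ is the set $\{x\in\Sp:|x_i|<t\}$.
Thus the set left uncovered by the $n$ zones is $\{x\in\Sp:m(x)\ge t\}$.

Throughout the paper $\theta$ is a uniform random point of $\Sp$ and $X$ is a standard Gaussian
vector in $\R^d$. We write the first two Cartesian coordinates of $\theta$ as
$r\cos\varphi$ and $r\sin\varphi$. The angle $\varphi$ is uniform and independent of $r$, and
\begin{equation}\label{xi}
\xi=r|\cos\varphi|
\end{equation}
has the law of $|\langle\theta,u\rangle|$ for any unit vector $u$.

Denote by $m_0$ the function (\ref{m}) for the equally spaced vectors
\[
u_j=\big(\cos(\pi j/n),\,\sin(\pi j/n),\,0,\ldots,0\big),\qquad j=1,\ldots,n.
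\]
Then
\begin{equation}\label{m0}
m_0(\theta)=r\sin\psi,
\end{equation}
where $\psi$ is uniform on $[0,\pi/2n]$ and independent of $r$.

Kunisky \cite{Ku:26} made the following two conjectures.

(i) For all unit vectors $u_1,\ldots,u_n$ and all $t\ge0$
\begin{equation}\label{conj1}
\Prob\{m(\theta)\ge t\}\ge\Prob\{m_0(\theta)\ge t\}.
\end{equation}

(ii) Let $g$ be a centered Gaussian vector in $\R^n$ with unit variances, and let $g^0$ be the
one with the covariances $\cos(\pi(i-j)/n)$. Then for all $p>0$
\begin{equation}\label{conj2}
\E\min_i|g_i|^p\ge\E\min_i|g_i^0|^p.
\end{equation}

Every such $g$ can be written as $g_i=\langle X,u_i\rangle$, and $X$ has the law of $|X|\theta$
with independent factors. Hence (i) implies that $\min_i|g_i|$ stochastically dominates
$\min_i|g_i^0|$, and (ii) is equivalent to $\E\,m(\theta)^p\ge\E\,m_0(\theta)^p$.
Conjecture (ii) replaces a conjecture of Litvak \cite{Li:18}, according to which the minimizer is the
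regular simplex. The latter was disproved in \cite{Ku:26}. For the maximum
$\max_ig_i$ the regular simplex is indeed extremal, as was shown by Mulgund \cite{Mu:26}.

The question of Fejes T\'oth was answered by Jiang and Polyanskii \cite{JP:17}. For equal zones
their theorem says that
\begin{equation}\label{JP}
\max_{x\in\Sp}m(x)\ge\sin\frac{\pi}{2n}.
\end{equation}
Proofs by the polynomial method were given in \cite{OM:21,Zh:22,GKP:23}. These results produce one
uncovered point, and the measure of the cap around it tends to zero as $n$ and $d$ grow.
The union bound gives (\ref{conj1}) for $d=2$. In the Gaussian setting it gives
$\Prob\{\min_i|g_i|\ge t\}\ge1-\sqrt{2/\pi}\,nt$, which leads to the estimate
\begin{equation}\label{GLSW}
\E\min_i|g_i|^p\ge\frac{(\pi/2)^{p/2}}{(p+1)\,n^p}
\end{equation}
of Gordon, Litvak, Sch\"utt and Werner \cite{GLSW:06}. The union bound says nothing for
$t>\sqrt{\pi/2}/n$.

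Here we prove (\ref{conj1}) with an arbitrarily small loss in the width and a constant loss in
the measure. The constant depends neither on the number of zones nor on the dimension.

\begin{theorem}\label{thm:1}
There is an absolute constant $C$ with the following property. For all $\delta\in(0,1]$,
all $n,d\ge2$, all unit vectors $u_1,\ldots,u_n\in\R^d$ and all $t\ge0$
\begin{equation}\label{main1}
\Prob\{m(\theta)\ge t\}\ge e^{-C/\delta^2}\,\Prob\{m_0(\theta)\ge(1+\delta)t\}.
\end{equation}
The same inequality holds with $X$ in place of $\theta$.
\end{theorem}

This identifies the extremal behavior of the tails and of the high moments.
We write $\|\zeta\|_p=(\E|\zeta|^p)^{1/p}$.

\begin{corollary}\label{cor:1}
Let $g$ and $g^0$ be as in {\rm(ii)}, $n\ge2$.

{\rm(a)} If $\rho=t/\sin(\pi/2n)\ge3$, then
\[
-\frac{\rho^2}{2}-C\rho^{4/3}\le\inf_g\,\ln\Prob\{\min_i|g_i|\ge t\}\le-\frac{\rho^2}{2}.
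\]

{\rm(b)} For all $p\ge1$
\[
\big\|\min_i|g_i|\big\|_p\ge(1-Cp^{-1/3})\,\big\|\min_i|g^0_i|\big\|_p.
\]
\end{corollary}

For moderate $p$ the constant in (\ref{main1}) is too costly, and we use another argument. Set
\begin{equation}\label{kappa}
h(s)=\big(s^{-2}+(2-s)^{-2}\big)^{-1/2},\qquad
\kappa_p=\Big((p+1)\int_0^1h(s)^p\,ds\Big)^{-1/p}.
\end{equation}
Since $s/\sqrt2\le h(s)\le s$ on $(0,1]$, we have $1\le\kappa_p\le\sqrt2$.

\begin{theorem}\label{thm:2}
For all $p>0$, $n\ge14$, $d\ge2$ and all unit vectors $u_1,\ldots,u_n\in\R^d$
\begin{equation}\label{main2}
\|m(\theta)\|_p\ge A_{n,p}\,\frac{\kappa_p\|\xi\|_p}{n}
\ge A_{n,p}\,\frac{2\sqrt2}{\pi}\,\|m_0(\theta)\|_p,
\end{equation}
where $A_{n,p}=(1-13/n)^{1/p}(1-5/n^2)$.
\end{theorem}

Note that $2\sqrt2/\pi>0.9$. For $p=1$ we get
$\E\min_i|g_i|\ge(0.917\ldots-o(1))/n$ as $n\to\infty$. The conjectured constant is
$(\pi/4)\sqrt{\pi/2}=0.984\ldots$, and the constant in (\ref{GLSW}) is $0.626\ldots$.

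These results fall short of the conjectures themselves. Conjecture (i) is (\ref{main1}) with
$\delta=0$ and with the factor $1$. We prove neither it nor the exact inequality (\ref{conj2}).

The proofs compare $m$ with the function $S(x)=\sum_ix_i^{-2}$, for which there is an
exact identity. One half of this identity is a theorem of Pillai and Meng \cite{PM:16}, conjectured by
Drton and Xiao \cite{DX:16}. The other half rests on applying the Euler--Jacobi formula to the
critical points of $\prod_ix_i$. This idea is due to Mart\'{\i}nez and Ortega-Moreno
\cite{MOM:26}; see also \cite{OG:26} for related work on the Gaussian product inequality.
We do not claim novelty for this part, nor for its direct consequence
$\|m(\theta)\|_p\ge\|\xi\|_p/n$, which gives the constant $0.797\ldots$ for $p=1$.
The trivial bound $m\ge S^{-1/2}$ behind this consequence misses the correct width by a factor
$\pi/2$. Our contribution is to recover this factor on a set of comparable measure. For this we
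use the lemma of Bang \cite{Ba:51}, which has been applied to partial coverings of convex bodies
by planks in \cite{Be:13,BP:26}.

Section 2 contains the exact formulas for $S$. Theorems \ref{thm:1} and \ref{thm:2} and
Corollary \ref{cor:1} are derived in Section 3 from five lemmas, whose proofs are collected in
Subsection 3.1. The letter $C$ stands for absolute constants, and its value may change from line
to line.

\section{The exact formulas.}
In this section no two of the vectors $u_i$ are proportional. The hyperplanes $\{x_i=0\}$ are called
walls, and the components of the complement of their union are called chambers. Off the walls define
\begin{equation}\label{WSH}
W(x)=\sum_{i=1}^n\frac{u_i}{x_i},\qquad S(x)=\sum_{i=1}^n\frac1{x_i^2},\qquad
H(x)=\sum_{i=1}^n\frac{u_iu_i^T}{x_i^2}.
\end{equation}
Then $\langle x,W(x)\rangle=n$. Therefore the random variable
\[
\tau=|W(\theta)|^{-1}
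\]
takes values in $(0,1/n]$. It turns out that its law, and the conditional mean of $S$ given $\tau$,
do not depend on the vectors $u_i$.

\begin{proposition}\label{p:exact}
The variable $n\tau$ has the same law as $\xi$ of (\ref{xi}), and
\begin{equation}\label{cond}
\E\{\tau^2S(\theta)\,|\,\tau\}=1.
\end{equation}
\end{proposition}

\begin{proof}
We begin with the law of $\tau$, following \cite{PM:16}. Let $Y$ be an independent copy of $X$ and
write $(X_i,Y_i)=R_i(\cos\omega_i,\sin\omega_i)$. The law of the pair $(X,Y)$ is preserved by the map
\[
(X,Y)\mapsto(X\cos\omega+Y\sin\omega,\,-X\sin\omega+Y\cos\omega),
\]
which turns $-\langle Y,W(X)\rangle$ into $\sum_i\tan(\omega-\omega_i)$. For $a>0$ the function
$\exp\{ia\sum_j\tan(\omega-\omega_j)\}$ is periodic, analytic and bounded in $\Im\omega>0$, and
it tends to $e^{-an}$ as $\Im\omega\to\infty$. So its mean over a real period is $e^{-an}$, and
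\[
\E\,e^{-a^2|W(X)|^2/2}=\E\,e^{-ia\langle Y,W(X)\rangle}=e^{-an}.
\]
The same formula for a single vector gives $\E\,e^{-a^2n^2/2X_1^2}=e^{-an}$. Thus $n/|W(X)|$ has the
law of $|X_1|$. Dividing the $k$-th moments by $\E|X|^k$ we get
$\E(n\tau)^k=\E\,\xi^k$ for all $k\in\mathbb N$. Both variables are bounded, so their laws coincide.

To prove (\ref{cond}) fix $a>0$ and consider the map
\[
T(x)=x-aW(x).
\]
On each chamber $Q$ it is the gradient of the function $|x|^2/2-a\sum_i\ln|x_i|$.
This function is strictly convex, grows superlinearly, and tends to $+\infty$ at $\partial Q$. Hence $T$ is a
diffeomorphism of $Q$ onto $\R^d$. Its Jacobian is $1/\mu(x)$, where
\[
\mu(x)=\det{}^{-1}(I+aH(x)).
\]
We claim that for every $y\in\R^d$
\begin{equation}\label{sum}
\sum_{x:\,T(x)=y}\mu(x)\big(|W(x)|^2-S(x)\big)=0.
\end{equation}
We need the Euler--Jacobi formula (see \cite{GH:78}, Chapter 5).

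\begin{proposition}\label{p:EJ}
Let the polynomials $f_1,\ldots,f_n$ of degrees $d_1,\ldots,d_n$ in $n$ variables have
$d_1\cdots d_n$ distinct common zeros in $\mathbb C^n$, all of them simple. Then for every polynomial $q$ of degree at most
$d_1+\ldots+d_n-n-1$ the sum of $q/\det\{\partial_jf_i\}$ over these zeros is equal to $0$.
\end{proposition}

Suppose first that $u_1,\ldots,u_n$ are linearly independent, with the Gram matrix $\Sigma$. On the
orthogonal complement of their span $T$ is the identity, so we may assume $d=n$ and use
$x_1,\ldots,x_n$ as coordinates. The equation $T(x)=y$ becomes
\[
f_i(x):=x_i\sum_{j=1}^n(\Sigma^{-1})_{ij}(x_j-y_j)-a=0,\qquad i=1,\ldots,n.
\]
The quadratic parts of the $f_i$ have no common zero in $\mathbb C^n\setminus\{0\}$, because all
principal minors of $\Sigma^{-1}$ are positive. By B\'ezout's theorem the system has $2^n$
solutions, counted with multiplicity. We already know one solution in each of the $2^n$ chambers, so these
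are all the solutions. At a solution
$\partial_jf_i=x_i\big((\Sigma^{-1})_{ij}+a\delta_{ij}x_i^{-2}\big)$, and therefore
\[
\det\{\partial_jf_i\}=\frac{x_1\cdots x_n}{\mu(x)\det\Sigma}.
\]
Proposition \ref{p:EJ} with $q=\prod_{l\ne i,j}x_l$ shows that the sum of $\mu(x)/(x_ix_j)$ over the
solutions vanishes for $i\ne j$. Since
\[
|W(x)|^2-S(x)=\sum_{i\ne j}\frac{\langle u_i,u_j\rangle}{x_ix_j},
\]
we obtain (\ref{sum}).

In the general case apply this to the linearly independent unit vectors
$u_i^\eta=\sqrt{1-\eta^2}\,u_i+\eta e_i$ in $\R^d\oplus\R^n$, where $e_1,\ldots,e_n$ is the standard
basis of $\R^n$, and let $\eta\to0$. The $2^n$ solutions satisfy $|x|^2-\langle x,y\rangle=an$
and $W=(x-y)/a$. So the solutions and the values of $W$ at them stay bounded, and along a subsequence
all the solutions converge.

A limit which lies on no wall is a solution of the original equation.
By the implicit function theorem each solution of the original equation is the limit of exactly one of them, namely
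of the one with the same signs of $x_1,\ldots,x_n$. The corresponding terms of (\ref{sum}) converge.

A limit which lies on a wall must lie on at least two walls, since $W$ stays bounded. Let
$|x_i|\le|x_j|$ be the two smallest of the numbers $|x_1|,\ldots,|x_n|$ for such a solution. Then $x_j\to0$.
The determinant of $I+aH$ is not less than the sum of the principal minors of order two of $aH$. Thus
the Cauchy--Binet formula gives
\[
\frac1{\mu}\ge a^2\,\frac{1-\langle u^\eta_i,u^\eta_j\rangle^2}{x_i^2x_j^2},\qquad
\mu S\le\frac{n\,x_j^2}{a^2(1-\langle u^\eta_i,u^\eta_j\rangle^2)}\to0.
\]
Here we used that $u_i$ and $u_j$ are not proportional. As $|W|^2\le nS$, the whole term tends to zero.
This proves (\ref{sum}).

Now write (\ref{sum}) as an equality of two nonnegative sums, multiply it by $e^{-|y|^2/2}$, and
integrate over $y$. We substitute $y=T(x)$ in each chamber and use the identity
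$|T(x)|^2=|x|^2-2an+a^2|W(x)|^2$. This gives
\[
\E\big\{S(X)\,e^{-a^2|W(X)|^2/2}\big\}=\E\big\{|W(X)|^2\,e^{-a^2|W(X)|^2/2}\big\}.
\]
Multiplying by $a^{k+1}$ and integrating over $a>0$, we get
\[
\E\big\{S(X)\,|W(X)|^{-k-2}\big\}=\E\,|W(X)|^{-k},\qquad k=0,1,2,\ldots
\]
Both integrands are homogeneous of degree $k$, so $X$ may be replaced by $\theta$. Thus
$\E\{\tau^2S(\theta)\,\tau^k\}=\E\,\tau^k$ for all $k\ge0$. Since $\tau$ is bounded, this is
(\ref{cond}).
\end{proof}

\section{Proof of Theorems \ref{thm:1} and \ref{thm:2}.}
We make two reductions. If $d>n$, then after a rotation all $u_i$ lie in the space $\R^n$ of the first
$n$ coordinates. The projection of $\theta$ on $\R^n$ is a uniform point of $\mathbb S^{n-1}$ multiplied
by an independent factor, and $m$, $m_0$ and $\xi$ are homogeneous functions of degree one of this
projection. Conditioning on the factor reduces both theorems to the case $d=n$. In the same way
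the Gaussian form of (\ref{main1}) follows from the spherical one by conditioning on $|X|$.

Next, if $u_i^{(k)}\to u_i$, then $m^{(k)}\to m$ uniformly on $\Sp$. Hence the moments converge, and
\[
\Prob\{m(\theta)\ge t\}\ge\limsup_{k\to\infty}\Prob\{m^{(k)}(\theta)\ge t\}.
\]
So we assume from now on that $2\le d\le n$ and that no two of the vectors $u_i$ are proportional.

We turn to Theorem \ref{thm:1}. Proposition \ref{p:exact} shows that $S$ is small on a large set.

\begin{lemma}\label{l:soft}
For all $s>0$ and all integers $K\ge2$
\[
\Prob\Big\{S(\theta)\le\frac{1+1/K}{s^2}\Big\}\ge\frac1{2K^2}\,
\Prob\Big\{r\ge\frac{ns}{1-1/K}\Big\}.
\]
\end{lemma}

For $\ell>0$ and an integer $K\ge2$ put
\begin{equation}\label{Om}
\Omega=\Big\{x\in\Sp:\ \ell^2S(x)<\frac{\pi^2}{4}-\frac1{2K}\Big\},\qquad\beta=4K\ell.
\end{equation}
The number $\pi^2/4$ is the value of $\ell^2S$ midway between two walls in an infinite
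family of parallel walls with the spacing $2\ell$. The next lemma says that no family of walls does
better. Near every point of $\Omega$ there is a point at a distance of almost $\ell$ from all the walls.
Moreover, it is reached by a translation which involves only a few nearby walls.

\begin{lemma}\label{l:shift}
Let $n\ge2K$ and $x\in\Omega$. Then there is a vector $c\in\mathbb Z^n$ such that
$v_c=\frac{\ell}{K}\sum_ic_iu_i$ satisfies
\begin{equation}\label{shift}
m(x+v_c)\ge(1-1/K)\,\ell
\end{equation}
and the following conditions hold:

{\rm(1)} at most $2K$ of the numbers $c_i$ are nonzero, and $|c_i|\le2K^2$ for all $i$;

{\rm(2)} $\frac{\ell}{K}\sum_i|c_i|\le\beta$;

{\rm(3)} $|x_i|\le\beta$ whenever $c_i\ne0$.
\end{lemma}

A point of $\Omega$ has only $O(K^2)$ walls within a distance $O(\beta)$. Therefore these translations overlap
with a multiplicity that does not depend on $n$ and $d$, and we get

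\begin{lemma}\label{l:vol}
Let $K\ge10$, $n\ge16K^{3/2}$ and $\ell\le2/n$. Then
\[
\Prob\{m(\theta)\ge(1-2/K)\,\ell\}\ge e^{-CK\ln K}\,\Prob\{\theta\in\Omega\}.
\]
\end{lemma}

Fix $\delta\in(0,1]$ and $t>0$, and take $K=\lceil10/\delta\rceil$, so that $10\le K\le11/\delta$.
According to (\ref{m0}), the r.h.s. of (\ref{main1}) is zero unless
\begin{equation}\label{t}
(1+\delta)\,t\le\sin\frac{\pi}{2n}.
\end{equation}
So we assume (\ref{t}).

Let first $n\ge16K^{3/2}$. Choose
\[
\ell=\frac{t}{1-2/K},\qquad s=\frac2\pi\,(1+1/K)\,\ell.
\]
Then $\ell\le\frac54\cdot\frac{\pi}{2n}\le\frac2n$. If $S(x)\le(1+1/K)s^{-2}$, then
\[
\ell^2S(x)\le\frac{\pi^2}{4}\Big(1-\frac1{K+1}\Big)<\frac{\pi^2}{4}-\frac1{2K},
\]
i.e., $x\in\Omega$. Besides,
\[
\frac{ns}{1-1/K}=\frac{2nt}{\pi}\cdot\frac{1+1/K}{(1-2/K)(1-1/K)}
\le\frac{2nt}{\pi}\Big(1+\frac6K\Big)\le\frac{2n}{\pi}\,(1+\delta)\,t.
\]
Since $m_0(\theta)\le\pi r/2n$ by (\ref{m0}), Lemmas \ref{l:vol} and \ref{l:soft} yield
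\[
\Prob\{m(\theta)\ge t\}\ge\frac{e^{-CK\ln K}}{2K^2}\,
\Prob\Big\{r\ge\frac{2n}{\pi}(1+\delta)t\Big\}
\ge e^{-CK^2}\,\Prob\{m_0(\theta)\ge(1+\delta)t\}.
\]

Let now $n<16K^{3/2}$. By (\ref{JP}) there is $x^*\in\Sp$ with $m(x^*)\ge\sin(\pi/2n)\ge1/n$. The
function $m$ is $1$-Lipschitz. Hence, in view of (\ref{t}), $m\ge t$ on the cap
$\{x\in\Sp:|x-x^*|\le\delta/2n\}$. The sphere can be covered by $(1+4n/\delta)^d$ caps of this radius, and
$d\le n$. Therefore
\[
\Prob\{m(\theta)\ge t\}\ge(1+4n/\delta)^{-n}\ge e^{-CK^{3/2}\ln K}\ge e^{-CK^2}.
\]
In both cases we have (\ref{main1}), and Theorem \ref{thm:1} is proved.

Let us derive Corollary \ref{cor:1}. As in (\ref{m0}), $\min_i|g^0_i|=R\sin\psi$, where $R$ is
independent of $\psi$ and $\Prob\{R\ge z\}=e^{-z^2/2}$. This gives the upper bound in (a).
For $\delta\le1/2$ the event $\psi\ge(1-\delta)\pi/2n$ has probability $\delta$, and on this event
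$\sin\psi\ge(1-\delta)\sin(\pi/2n)$. Thus (\ref{main1}) implies
\[
\ln\Prob\{\min_i|g_i|\ge t\}\ge-\frac{C}{\delta^2}+\ln\delta
-\frac{\rho^2}{2}\Big(\frac{1+\delta}{1-\delta}\Big)^2,
\]
and the choice $\delta=\rho^{-2/3}$ proves the lower bound in (a). Integrating (\ref{main1}) against
$pt^{p-1}dt$, we get
\[
\big\|\min_i|g_i|\big\|_p\ge\frac{e^{-C/p\delta^2}}{1+\delta}\,\big\|\min_i|g^0_i|\big\|_p,
\]
and (b) follows with $\delta=p^{-1/3}$.

It remains to prove Theorem \ref{thm:2}. Here no constant factor may be lost, so we do not move
points. Instead we compare $m$ with the truncated function
\begin{equation}\label{M}
M(x)=\min\{S(x)^{-1/2},\,\sqrt e/n\}
\end{equation}
along the arcs normal to the walls. The truncation costs nothing:

\begin{lemma}\label{l:trunc}
For all $p>0$ we have $\|M(\theta)\|_p\ge\|\xi\|_p/n$.
\end{lemma}

Taking the second nearest wall into account, we gain the factor $\kappa_p$ of (\ref{kappa}):

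\begin{lemma}\label{l:arcs}
For all $p>0$ and $n\ge14$ we have $\|m(\theta)\|_p\ge A_{n,p}\,\kappa_p\|M(\theta)\|_p$.
\end{lemma}

These two lemmas give the first inequality in (\ref{main2}). To prove the second one, note that
(\ref{xi}) and (\ref{m0}) imply
\[
\E\,\xi^p=\E\,r^p\int_0^1\sin^p\frac{\pi s}{2}\,ds,\qquad
\E\,m_0(\theta)^p\le\frac{\E\,r^p}{p+1}\Big(\frac{\pi}{2n}\Big)^p.
\]
Consequently
\[
\frac{\kappa_p^p\,\E\,\xi^p}{n^p}\ge\Big(\frac2\pi\Big)^p\,
\frac{\int_0^1\sin^p(\pi s/2)\,ds}{\int_0^1h(s)^p\,ds}\;\E\,m_0(\theta)^p,
\]
and it suffices to check that $\sin(\pi s/2)\ge\sqrt2\,h(s)$ on $(0,1]$. Put $s=1-w$. Then
$\sqrt2\,h(s)=(1-w^2)/\sqrt{1+w^2}$, while the product formula for the cosine gives
\[
\sin\frac{\pi s}{2}=\prod_{J\ \mathrm{odd}}\Big(1-\frac{w^2}{J^2}\Big)
\ge(1-w^2)\Big(1-\Big(\frac{\pi^2}{8}-1\Big)w^2\Big).
\]
By convexity $(1+w^2)^{-1/2}\le1-(1-2^{-1/2})w^2$ for $0\le w\le1$. Since
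$\pi^2/8-1<1-2^{-1/2}$, the required inequality follows, and Theorem \ref{thm:2} is proved.

\subsection{Proofs of the lemmas}

\textbf{Proof of Lemma \ref{l:soft}.}
By (\ref{cond}) and the Markov inequality,
\[
\Prob\{\tau^2S(\theta)\le1+1/K\,|\,\tau\}\ge\frac1{K+1}\ge\frac1{2K}.
\]
If this event occurs and $\tau\ge s$, then $S(\theta)\le(1+1/K)s^{-2}$. So, by the first assertion of
Proposition \ref{p:exact}, the l.h.s. in the lemma is at least $\Prob\{\xi\ge ns\}/2K$. Finally,
$\xi=r|\cos\varphi|$ with independent factors, and
\[
\Prob\{|\cos\varphi|\ge1-1/K\}=\frac2\pi\arccos(1-1/K)\ge\frac2\pi\sqrt{\frac2K}\ge\frac1K.
\quad\Box
\]
\medskip

\textbf{Proof of Lemma \ref{l:shift}.}
Relabel the vectors $u_i$ and change their signs so that $0<x_1\le x_2\le\ldots\le x_n$.
We claim that
\begin{equation}\label{J}
x_J+x_{J+1}>2J\ell
\end{equation}
for some odd $J\le2K-1$. Otherwise for each such $J$
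\[
\frac1{x_J^2}+\frac1{x_{J+1}^2}\ge\frac8{(x_J+x_{J+1})^2}\ge\frac2{J^2\ell^2}.
\]
The sum of $J^{-2}$ over all odd $J$ is $\pi^2/8$, and the sum over odd $J\ge2K+1$ is at most
$\frac12\int_{2K}^\infty z^{-2}dz=1/4K$. So we would get $\ell^2S(x)\ge\pi^2/4-1/2K$, contrary to
(\ref{Om}). Let $J$ be the least odd number with the property (\ref{J}).

First we move away from the $J$-th wall. Let $\alpha$ be the largest integer multiple of $\ell/K$
which does not exceed $\max\{J\ell-x_J,0\}$, and put $z=x+\alpha u_J$. Then
\[
z_J=x_J+\alpha\ge J\ell-\ell/K.
\]
For $i>J$ we have $z_i\ge x_{J+1}-\alpha\ge J\ell$. Indeed, if $x_J<J\ell$, this follows from
(\ref{J}), and otherwise $\alpha=0$ and $x_{J+1}\ge x_J\ge J\ell$. Thus
\begin{equation}\label{far}
z_i\ge J\ell-\ell/K,\qquad i\ge J.
\end{equation}

The first $J-1$ walls are handled by the argument of Bang \cite{Ba:51}. Choose the signs
$\varepsilon_1,\ldots,\varepsilon_{J-1}$ for which the vector
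\[
z'=z+\ell\sum_{i<J}\varepsilon_iu_i
\]
has the largest norm. Then $|z'-2\ell\varepsilon_iu_i|\le|z'|$ for $i<J$, which means that
$\varepsilon_iz'_i\ge\ell$. Since $|z'-z|\le(J-1)\ell$, it follows from (\ref{far}) that
$z'_i\ge\ell-\ell/K$ for $i\ge J$. This proves (\ref{shift}) for $v_c=z'-x$, where
\[
c_i=K\varepsilon_i\quad(i<J),\qquad c_J=K\alpha/\ell,\qquad c_i=0\quad(i>J).
\]

Conditions (1) and (2) hold because $0\le\alpha\le J\ell$ and $J<2K$. If $c_J\ne0$, then
$x_J<J\ell\le\beta$. If $i<J$, then $J\ge3$, and the minimality of $J$ gives
$x_i\le x_{J-2}+x_{J-1}\le2(J-2)\ell\le\beta$. This is condition (3). $\quad\Box$
\medskip

\textbf{Proof of Lemma \ref{l:vol}.}
The assumptions imply $n\ge2K$ and $\beta\le8K/n$, so that
\begin{equation}\label{beta}
\beta^2\le\frac1{4K},\qquad d\beta^2\le\frac{64K^2}{n}\le4\sqrt K.
\end{equation}
Enumerate the finitely many vectors $c\in\mathbb Z^n$ satisfying conditions (1) and (2) of Lemma
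\ref{l:shift}. Assign to each $x\in\Omega$ the first of them for which (\ref{shift}) and (3) hold. This splits
$\Omega$ into disjoint Borel sets $\Omega_c$. By (2) we have $|v_c|\le\beta<1$, so
\[
F_c(x)=\frac{x+v_c}{|x+v_c|}
\]
is a diffeomorphism of $\Sp$. Its Jacobian is $(1+\langle x,v_c\rangle)/|x+v_c|^d$.

For $x\in\Omega_c$ conditions (2) and (3) give $|\langle x,v_c\rangle|\le\beta^2$. Hence
\begin{equation}\label{norm}
\frac12\le1-2\beta^2\le|x+v_c|^2\le1+3\beta^2\le2.
\end{equation}
From (\ref{shift}), (\ref{beta}) and (\ref{norm}) we obtain
\begin{equation}\label{image}
m(F_c(x))\ge\frac{(1-1/K)\,\ell}{\sqrt{1+3\beta^2}}\ge(1-2/K)\,\ell,\qquad x\in\Omega_c.
\end{equation}
The Jacobian on $\Omega_c$ is at least $(1-\beta^2)e^{-3d\beta^2/2}$, and therefore
\begin{equation}\label{jac}
\Prob\{\theta\in F_c(\Omega_c)\}\ge\frac12\,e^{-6\sqrt K}\,\Prob\{\theta\in\Omega_c\}.
\end{equation}

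Let us count the sets $F_c(\Omega_c)$ that contain a given point $y\in\Sp$. Put
\[
N(y)=\{i:\ |y_i|\le3\beta\}
\]
and suppose that $y=F_c(x)$ with $x\in\Omega_c$. If $c_i\ne0$, then $|x_i|\le\beta$, and
(\ref{norm}) gives $|y_i|\le2\sqrt2\,\beta$. So the support of $c$ lies in $N(y)$. On the other hand,
for every $i\in N(y)$ we have $|x_i|\le3\sqrt2\,\beta+\beta\le6\beta$. Since $x\in\Omega$, this implies
\[
\#N(y)\le36\beta^2S(x)\le36\cdot16K^2\cdot\frac{\pi^2}{4}\le1500K^2.
\]
The set $N(y)$ depends only on $y$. By condition (1), the number of possible vectors $c$ is thus at most
\[
L=\big(1+1500K^2\cdot4K^2\big)^{2K}\le e^{CK\ln K}.
\]
Combining this with (\ref{image}) and (\ref{jac}), we get
\[
\Prob\{m(\theta)\ge(1-2/K)\,\ell\}\ge\frac1L\sum_c\Prob\{\theta\in F_c(\Omega_c)\}
\ge\frac{e^{-6\sqrt K}}{2L}\,\Prob\{\theta\in\Omega\}.\quad\Box
\]
\medskip

\textbf{Proof of Lemma \ref{l:trunc}.}
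Consider the random variable
\[
\zeta=\tau^p\Big(1+\frac p2\big(1-\tau^2S(\theta)\big)\Big).
\]
The convex function $z^{-p/2}$ lies above its tangent at $z=1$. Taking $z=\tau^2S(\theta)$, we get
$\zeta\le S(\theta)^{-p/2}$. Since $\tau\le1/n$, we also have
$\zeta\le(1+p/2)n^{-p}\le(\sqrt e/n)^p$. Thus $\zeta\le M(\theta)^p$. By Proposition \ref{p:exact},
$\E\,\zeta=\E\,\tau^p=n^{-p}\,\E\,\xi^p$. $\quad\Box$
\medskip

\textbf{Proof of Lemma \ref{l:arcs}.}
The function $\Delta_j(x)=\arcsin|x_j|$ is the spherical distance from $x$ to the $j$-th wall. For an index $i$,
a sign $\varepsilon$ and a point $z\in\Sp$ with $z_i=0$ consider the arc
\[
x(s)=z\cos s+\varepsilon u_i\sin s,\qquad0\le s\le\pi/2.
\]
It has unit speed, and $\Delta_i(x(s))=s$. The function $s-\min_{j\ne i}\Delta_j(x(s))$ is
continuous and nondecreasing. It is nonpositive at $s=0$ and nonnegative at $s=\pi/2$. Let
$l=l(i,\varepsilon,z)$ be its largest zero. Then the $i$-th wall is a nearest one to $x(s)$ exactly for
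$s\in[0,l]$, and $\Delta_j(x(l))=l$ for some $j\ne i$. For this $j$ and $s\le l$ we have
$|x_j(s)|\le\Delta_j(x(s))\le2l-s$. Therefore
\begin{equation}\label{two}
m(x(s))=\sin s,\qquad S(x(s))^{-1/2}\le l\,h(s/l)\le s,\qquad0<s\le l,
\end{equation}
with $h$ of (\ref{kappa}).

The walls are distinct, so almost every point of $\Sp$ has a unique nearest wall. In the coordinates
$(z,s)$ the surface measure is $w(s)\,ds\,dz$, where $w(s)=\cos^{d-2}s$. Hence it is enough to prove
that on every arc
\begin{equation}\label{arc}
\int_0^l\sin^ps\;w(s)\,ds\ge A_{n,p}^p\,\kappa_p^p\int_0^lM(x(s))^p\,w(s)\,ds.
\end{equation}

Put $l'=\min\{l,5/n\}$. For $5/n\le s\le\pi/2$ we have
\[
\sin s\ge\frac{10}{\pi n}\ge\frac{\sqrt{2e}}{n}\ge\kappa_pM(x(s)),
\]
so on $(l',l]$ the integrands in (\ref{arc}) can be compared pointwise. On $[0,l']$ we have
$\sin s\ge(1-5/n^2)s$ and, since $d\le n$, also $1-13/n\le w(s)\le1$. Thus (\ref{arc}) will follow from
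\begin{equation}\label{flat}
\int_0^{l'}s^p\,ds\ge\kappa_p^p\int_0^{l'}M(x(s))^p\,ds.
\end{equation}

If $l'=l$, then (\ref{flat}) is a consequence of (\ref{two}) and the definition of $\kappa_p$.

If $l'=5/n$, we use only the bound $M(x(s))\le\min\{s,\sqrt e/n\}$. Rescale $[0,l']$ to $[0,1]$ and put
$\lambda=\sqrt e/5$. Write $s=\min\{s,\lambda\}\cdot\max\{1,s/\lambda\}$. Both factors are
nondecreasing, so the Chebyshev integral inequality and then the Jensen inequality give
\begin{align*}
\int_0^1s^p\,ds&\ge\int_0^1\min\{s,\lambda\}^p\,ds\cdot\int_0^1\max\{1,s/\lambda\}^p\,ds\\
&\ge e^{p(\lambda-1-\ln\lambda)}\int_0^1\min\{s,\lambda\}^p\,ds.
\end{align*}
Since $\lambda-1-\ln\lambda>0.43>\ln\sqrt2\ge\ln\kappa_p$, we obtain (\ref{flat}) in this case as well.
$\quad\Box$

\medskip

\end{document}
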